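\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\key}{key}

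\title{Minimal extensions of rough paths\\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellingeri, Friz, Paycha and Prei\ss{} proved that a smooth path in the free
step-$N$ nilpotent group has a unique minimal extension to a full signature. We
remove the smoothness and put no regularity assumption in its place. A bounded
path has at most one minimal extension, and it has one if and only if it has one
up to level $\max(2,3N-2)$. This level is optimal for every $N$, already for
continuous paths. For $N=1$ the result says that the signatures of the polygons
inscribed in a continuous path converge as soon as their L\'evy areas do. The
proof combines a sewing lemma that needs no modulus of continuity with a rigidity
property of the Baker--Campbell--Hausdorff series. The same level works for
quasi-geometric and branched rough paths. Over a general Hopf algebra a finite
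level still suffices, but it cannot be bounded in terms of $N$ alone.
\end{abstract}

\tableofcontents

\section{Introduction}

The signature of a path, Chen's series of iterated integrals \cite{Chen}, takes
values in the group $G=\exp\g$ of exponentials of Lie series. A rough path
prescribes only the first $N$ levels of such a series, that is, a path $\Y$ in
the nilpotent quotient $G^N$. The first task of the theory is to recover the
remaining levels. In general $\Y$ has many lifts to $G$, so a principle of
selection is needed. Two are in use.

\medskip
{\bf Analytic selection.} If $\Y$ is continuous and has finite $p$-variation for
some $p<N+1$, then exactly one lift has finite $p$-variation. This is Lyons'
extension theorem \cite{Lyons}, which builds on Young's work \cite{Young}. It has
been carried over to branched rough paths \cite{Gub10}, to Hopf algebras
\cite{CEMM} and to Besov scales \cite{FSeeger}.

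{\bf Minimality.} Bellingeri, Friz, Paycha and Prei\ss{} \cite[Theorems 2.8 and
4.2]{BFPP} showed that a smooth path $\Y$ has exactly one smooth lift $\X$ whose
velocity $\X_t^{-1}\dot\X_t$ has no component of degree above $N$. They call it
the minimal extension, and base on it a canonical sum and a renormalization theory
for smooth rough paths. A similar condition at the jumps of a $p$-rough path is
due to Friz and Shekhar \cite{FShekhar}. Recently Geller and Lyons \cite{GL}
extended the correspondence between velocities and rough paths, together with the
sum, to paths that have Young regularity in each degree.

\medskip
All these results rest on a quantitative regularity assumption. Minimality,
however, makes sense without one. We ask that the components of degree above $N$
of $\log(\X_s^{-1}\X_t)$ have vanishing total variation along fine partitions.
For smooth paths this is the condition of \cite{BFPP}, and the Lyons lift
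satisfies it too. The purpose of this paper is to determine which paths have a
minimal extension in this sense.

Not every continuous path does, since already the L\'evy area may diverge. A
priori there is a new obstruction at each level. We show that the obstructions
stop at level
\[
M=\max(2,\,3N-2),
\]
however irregular the path is, and that they do not stop earlier. One might have
guessed $2N$, the highest degree of a bracket of two velocities. That guess is
wrong for every $N\ge3$.

We treat geometric rough paths in Section \ref{sec:geo} and Hopf algebras in
Section \ref{sec:hopf}. The main results are the following.

\begin{itemize}
\item Theorem \ref{thm:main} gives uniqueness of the minimal extension for every
bounded path, a necessary and sufficient condition for its existence, and the
optimality of the level $M$. Corollary \ref{cor:area} is the case $N=1$.
Corollary \ref{cor:explicit} gives a criterion by finitely many inequalities on
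$\Y$, from which the existence theorems of \cite{BFPP} and, for group-valued
paths, of \cite{Lyons} can be read off.

\item The analytic tool is Lemma \ref{lem:sewing}, a sewing lemma at the critical
exponent $1$. The usual gain in the time variable \cite{FdLP,Gub04} is replaced
by the spatial diameter of three points of an arbitrary finite-dimensional path.
Its proof uses a random ordering, counted as in the analysis of randomized search
trees \cite{SA}.

\item The algebraic tool is Proposition \ref{prop:BCH}. For Lie polynomials $a,b$
of degree at most $N$, the components of $\log(e^ae^b)$ of degrees $N+1,\dots,M$
bound all the higher ones linearly. The closest earlier result that we know is due
to Friz, Lyons and Seigal \cite{FLS}. They use Noetherianity to show that finitely
many vanishing levels of the log-signature detect straight lines among polygons
with a given number of pieces. The poles of Baker--Campbell--Hausdorff generating
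functions, which enter Lemma \ref{lem:pade}, are also used in \cite{BGW}.

\item Theorem \ref{thm:hopf} gives the same level $M$ for quasi-geometric and
branched rough paths. For any other Hopf algebra it gives a finite level, by the
Noetherian argument of \cite{FLS}. Proposition \ref{prop:nobound} shows that this
level must depend on the Hopf algebra. Proposition \ref{prop:sum} is an elementary
complement, which confirms a conjecture of \cite[Section 4.3]{BFPP} on the sum of
a smooth and a non-smooth rough path.
\end{itemize}

\section{Minimal geometric rough paths}\label{sec:geo}

\subsection{Definitions and main properties}

Let $A$ be an alphabet whose letters carry positive integer weights, with finitely
many letters of each weight. The usual case is $A=\{1,\dots,d\}$ with all weights
equal to $1$. The free Lie algebra $\bigoplus_{k\ge1}\g_k$ over $A$ is graded by
weight and sits inside the free associative algebra $T(A)$. We write
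\[
\g=\prod_{k\ge1}\g_k,\qquad \g^N=\bigoplus_{k\le N}\g_k,\qquad
\g^{>N}=\prod_{k>N}\g_k,
\]
and $\pi_k$ for the projection onto $\g_k$. Let $G=G^\infty=\exp\g$ and
$G^N=G/\exp\g^{>N}$. The logarithm identifies $G^N$ with the subspace $\g^N$ of
$\g$, and $\g_N$ is central in $G^N$. We put $a*b=\log(e^ae^b)$ and fix a norm on
each $\g_k$. Boundedness and convergence in $G$ are understood degree by degree.
Throughout Section \ref{sec:geo}, $N\ge1$ is fixed and $M=\max(2,3N-2)$.

\begin{definition}
A {\bf level-$N$ rough model} is a bounded map
$\Y\colon\{0\le s\le t\le1\}\to G^N$ with $\Y_{s,u}\Y_{u,t}=\Y_{s,t}$ for
$s\le u\le t$. We write $y_{s,t}=\log\Y_{s,t}\in\g^N$. For $N\le k\le\infty$, a
{\bf $k$-extension} of $\Y$ is a level-$k$ rough model which projects onto $\Y$.
\end{definition}

Thus a rough model is just the family of increments $\Y_s^{-1}\Y_t$ of a bounded
path. We denote the mesh of a partition $P$ by $|P|$. A limit as $|P|\to0$ is
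always taken over all partitions.

\begin{definition}
A function $r_{s,t}$ with values in a finite-dimensional space is
{\bf negligible} if
\[
\lim_{|P|\to0}\ \sum_{[s,t]\in P}|r_{s,t}|=0 .
\]
An extension $\X$ of a level-$N$ model is {\bf minimal} if $\pi_j\log\X_{s,t}$ is
negligible for every $j>N$. A minimal $\infty$-extension is simply called a
{\bf minimal extension}.
\end{definition}

\begin{remark}\label{rem:consistent}
If $\X$ is smooth, then
$\log\X_{s,t}=(t-s)\X_s^{-1}\dot\X_s+O(|t-s|^2)$. So $\X$ is minimal exactly when
$\X_s^{-1}\dot\X_s\in\g^N$ for all $s$, which is the definition of \cite{BFPP}.
The Lyons lift of a $p$-rough path with $p<N+1$ is minimal, because
$|\pi_j\log\X_{s,t}|\lesssim\omega(s,t)^{j/p}$ for some control $\omega$. Here a
control is a continuous superadditive function that vanishes on the diagonal.
\end{remark}

The {\bf log-linear approximation} of $\Y$ along $P=\{t_0<\dots<t_n\}$ is
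\[
\Y^P=\exp(y_{t_0,t_1})\cdots\exp(y_{t_{n-1},t_n})\in G .
\]
For $A=\{1,\dots,d\}$ and $N=1$ it is the signature of the inscribed polygon.

\begin{theorem}[Fundamental theorem for bounded paths]\label{thm:main}
Let $\Y$ be a level-$N$ rough model and $M=\max(2,3N-2)$.
\begin{enumerate}
\item[(i)] For each $N\le k\le\infty$, the model $\Y$ has at most one minimal
$k$-extension $\X$. It has one if and only if $\Y^P$ converges in $G^k$ as
$|P|\to0$, where $P$ runs over the partitions of $[0,1]$. In that case $\X_{s,t}$
is the corresponding limit over partitions of $[s,t]$, and $\X$ is continuous if
$\Y$ is.
\item[(ii)] The model $\Y$ has a minimal extension if and only if it has a minimal
$M$-extension. Equivalently, $\Y^P$ converges in $G$ if and only if it converges
in $G^M$.
\item[(iii)] If $\dim\g_1\ge2$, there is a continuous level-$N$ model which has a
minimal $(M-1)$-extension and no minimal $M$-extension.
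\end{enumerate}
\end{theorem}

The substance lies in (ii) and (iii). We prove (i) and (ii) in Section
\ref{sec:proof} and (iii) in Section \ref{sec:sharp}. The case $N=1$ reads as
follows.

\begin{corollary}\label{cor:area}
Let $Y\colon[0,1]\to\R^d$ be continuous. If the L\'evy area of the inscribed
polygon converges as the mesh tends to zero, then so does every level of its
signature.
\end{corollary}

\begin{example}
Let $f$ be any continuous function and let $\varphi$ be continuous and of bounded
variation. Put $h_t=\int_0^tf\,d\varphi$ and $g=\varphi f-h$. Then
\[
f_sg_t-g_sf_t=f_sf_t(\varphi_t-\varphi_s)-f_s(h_t-h_s)+h_s(f_t-f_s),
\]
and the sums of the three terms converge as Riemann--Stieltjes sums. So the planar
path $(f,g)$ has a signature, although it may have infinite $p$-variation for
every $p$.
\end{example}

For $a,b\in\g^N$ and $k>N$ we set
\[
c_k(a,b)=\pi_k(a*b).
\]
This is a polynomial map, homogeneous of degree $k$ for the grading. If one asks
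for a rate in the minimality condition, existence can be read directly off $\Y$.

\begin{corollary}\label{cor:explicit}
Let $\omega$ be a control and $\theta>1$. A level-$N$ model $\Y$ has an extension
with $|\pi_k\log\X_{s,t}|\lesssim\omega(s,t)^\theta$ for each $k>N$ if and only if
\begin{equation}\label{eq:explicit}
|c_k(y_{s,u},y_{u,t})|\lesssim\omega(s,t)^\theta\qquad
\text{for }s\le u\le t\text{ and }N<k\le M .
\end{equation}
\end{corollary}

For instance, suppose that $|\pi_iy_{s,t}|\lesssim\omega(s,t)^{\gamma_i}$ for
$i\le N$. Then \eqref{eq:explicit} holds for some $\theta>1$, provided that
$\gamma_{i_1}+\dots+\gamma_{i_m}>1$ whenever $i_1+\dots+i_m>N$. The choice
$\gamma_i=1$ covers smooth paths, and any constant $\gamma_i>1/2$ works as well.
The choice $\gamma_i=i/p$ with $p<N+1$ is Lyons' range. In both classical cases,
uniqueness and Remark \ref{rem:consistent} identify our extension with the known
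one.

\subsection{Sewing without a modulus of continuity}

We use the maximum norm on $\R^D$. A function $w\ge0$ is superadditive if
$w(s,u)+w(u,t)\le w(s,t)$.

\begin{lemma}\label{lem:sewing}
For every $D\ge1$ and $\beta>0$ there is a constant $C=C(D,\beta)$ with the
following property. Let $P=\{t_0<\dots<t_n\}$, let $x\colon P\to\R^D$ be any map,
and let $w$ be superadditive on $P$. If a function $\Xi$ with values in a normed
space satisfies
\[
|\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}|\le\diam\{x_s,x_u,x_t\}^\beta\,w(s,t)
\qquad\text{for all }s<u<t\text{ in }P,
\]
then
\[
\Big|\sum_{i<n}\Xi_{t_i,t_{i+1}}-\Xi_{t_0,t_n}\Big|
\le C\,(\diam x(P))^\beta\,w(t_0,t_n).
\]
\end{lemma}

Dyadic sewing would lose a factor $\log n$ here. We avoid the loss by grouping the
times according to the position of the path.

\begin{proof}
Put $\Xi_{t,t}=0$ and $w(t,t)=0$. For $Q=\{q_0<\dots<q_l\}\subset P$ let
\[
R(Q)=\sum_{j<l}\Xi_{q_j,q_{j+1}}-\Xi_{q_0,q_l},\qquad
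\mu(Q)=w(t_0,q_l)-w(t_0,q_0)\ge w(q_0,q_l).
\]
Let $\Theta$ be the least constant such that
$|R(Q)|\le\Theta\,(\diam x(Q))^\beta\mu(Q)$ for all $Q\subset P$. Deleting
interior points one at a time shows that $\Theta\le n$. We have to bound $\Theta$
in terms of $D$ and $\beta$.

Fix $Q$ and an integer $m\ge2$, and let $\delta=\diam x(Q)$. Split a cube of side
$\delta$ containing $x(Q)$ into $m^D$ cubes of side $\delta/m$. Colour each
$q\in Q$ by a small cube that contains $x_q$, and choose a total order on the
colours.

A \emph{block} is a non-empty set of consecutive points of $Q$. For a block $B$,
let $B^\circ$ be the set of its points of the first colour present in $B$. The
\emph{children} of $B$ are the maximal blocks contained in $B\setminus B^\circ$.
We claim that
\begin{equation}\label{eq:block}
|R(B)|\le|R(B^\circ)|+\sum_{B'\text{ child of }B}|R(B')|+6\,\delta^\beta\mu(B).
\end{equation}
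Indeed, deleting the interior points of each child $B'$ changes $R$ by $R(B')$. At
most two points then remain between any two consecutive points of $B^\circ$.
Deleting all of these costs at most $2\delta^\beta\mu(B)$. What is left is
$B^\circ$ with at most two more points on either side. Deleting the interior
points of $B^\circ$ changes $R$ by $R(B^\circ)$ and leaves at most six points.
Their $R$ is at most $4\delta^\beta\mu(B)$ in norm. This proves \eqref{eq:block}.

Since $B^\circ$ has one colour, $|R(B^\circ)|\le\Theta(\delta/m)^\beta\mu(B)$.
Summing \eqref{eq:block} over the tree formed by $Q$ and its descendants gives
\begin{equation}\label{eq:tree}
|R(Q)|\le(\Theta m^{-\beta}+6)\,\delta^\beta\sum_B\mu(B),\qquad
\sum_B\mu(B)\le\sum_{j<l}\nu(q_j)\,\mu(\{q_j,q_{j+1}\}),
\end{equation}
where $\nu(q)$ is the number of blocks of the tree that contain $q$.

Now choose the order of the colours uniformly at random. The blocks of the tree
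that contain $q$ are nested and have distinct first colours. Read $Q$ from $q$ to
the right, and list the colours in order of first appearance. Do the same to the
left. If a colour is the first colour of a block containing $q$, then in one of
the two lists it precedes, in the random order, all the entries before it. For the
$j$-th entry of a list this has probability $1/j$. Hence
\[
\mathbb E\,\nu(q)\le2\sum_{j\le m^D}\frac1j\le\Lambda,\qquad
\Lambda:=2(1+D\log m).
\]
So for some order we have $\sum_B\mu(B)\le\Lambda\mu(Q)$. Since $Q$ was arbitrary,
\eqref{eq:tree} gives $\Theta\le\Lambda(\Theta m^{-\beta}+6)$. Choose
$m=m(D,\beta)$ so large that $\Lambda m^{-\beta}\le1/2$. Then
$\Theta\le12\Lambda$.
\end{proof}

\subsection{Rigidity of the Baker--Campbell--Hausdorff series}

For $a,b\in\g^N$ let $\|a,b\|=\max_{i\le N}(|\pi_ia|+|\pi_ib|)^{1/i}$. This
subsection proves the following estimate.

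\begin{proposition}\label{prop:BCH}
For every $k>M$ there is a constant $C_k$ such that, for all $a,b\in\g^N$,
\begin{equation}\label{eq:BCH}
|c_k(a,b)|\le C_k\sum_{l=N+1}^M\|a,b\|^{k-l}\,|c_l(a,b)| .
\end{equation}
\end{proposition}

The symbol $\equiv$ denotes equality modulo terms of degree above $M$. For
$\alpha\in[0,1)$ define
\[
F_\alpha(z)=\frac{e^{\alpha z}-1}{\alpha(e^z-1)}\quad(\alpha>0),\qquad
F_0(z)=\frac z{e^z-1}.
\]
Note that $F_\alpha(0)=1$. The derivative of the exponential map is
$\partial_\eps|_{\eps=0}\,e^{a+\eps\xi}e^{-a}=\frac{e^{\ad a}-1}{\ad a}\xi$, and
therefore
\begin{equation}\label{eq:lin}
(\alpha\ell+\xi)*((1-\alpha)\ell)=\ell+F_\alpha(\ad\ell)\xi
+(\text{brackets containing $\xi$ at least twice}).
\end{equation}
The number $3N-2$ comes from the Pad\'e approximation of $F_\alpha$.

\begin{lemma}\label{lem:pade}
Let $V$ be a positively graded vector space. Let $Z\colon V\to V$ be linear,
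injective and homogeneous of degree $i$, with $1\le i\le N$. If $\xi,\eta\in V$
have degree at most $N$ and $F_\alpha(Z)\xi\equiv\eta$, then $\xi=\eta=0$.
\end{lemma}

\begin{proof}
A homogeneous lift of a basis of $V/ZV$ is a basis of $V$ as a free
$\R[Z]$-module. The coordinates of $\xi$ and $\eta$ along a basis vector of degree
$j\le N$ are real polynomials $p,q$ of degree at most $n=\lfloor(N-j)/i\rfloor$.
We have
\[
j+(2n+1)i\le M .
\]
Indeed, for $n=0$ the left side is at most $2N\le M$. For $n\ge1$ it is at most
$j+3ni\le3N-2j\le M$. The hypothesis thus gives
\begin{equation}\label{eq:pade}
F_\alpha(z)p(z)-q(z)=O(z^{2n+2}),
\end{equation}
and we must deduce that $p=q=0$.

If $\alpha=0$, then $(zp+q)-qe^z=O(z^{2n+3})$. Differentiating $n+2$ times, we
find that the polynomial $(1+\partial_z)^{n+2}q$ is $O(z^{n+1})$. Its degree is at
most $n$, so it vanishes. Hence $q=0$, and then $p=0$.

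Let $0<\alpha<1$. Multiply \eqref{eq:pade} by $p(-z)$. As $q(z)p(-z)$ has degree
at most $2n$, the coefficient of $z^{2n+1}$ in $F_\alpha(z)p(z)p(-z)$ vanishes.
Since $p(z)p(-z)$ is even, only the odd part of $F_\alpha$ contributes to this
coefficient. That odd part is $-1/\alpha$ times
\[
\frac{\sinh(\alpha z/2)\sinh((1-\alpha)z/2)}{\sinh(z/2)}
=\sum_{m\ge1}\frac{4z\sin^2(\pi m\alpha)}{z^2+(2\pi m)^2}.
\]
This is the partial fraction expansion of the left side, which is odd and is
uniformly bounded on the circles $|z|=(2m+1)\pi$. For real $\lambda\neq0$, the
coefficient of $z^{2n+1}$ in $z\,p(z)p(-z)/(z^2+\lambda^2)$ equals
$(-1)^n\lambda^{-2n-2}|p(\mathrm i\lambda)|^2$. We conclude that
\[
\sum_{m\ge1}\frac{\sin^2(\pi m\alpha)}{m^{2n+2}}\,|p(2\pi\mathrm im)|^2=0 .
\]
So $p$ has infinitely many zeros. Hence $p=0$, and then $q=0$.
\end{proof}

The operator $\ad\ell$ is not homogeneous in general, so we pass to quotients on
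which it becomes homogeneous. We use two classical facts about free Lie algebras.
\begin{itemize}
\item (Shirshov--Witt, \cite[Theorem 2.5]{Reu}.) Every subalgebra $\fk$ is free.
If $\fk$ is graded, it is free on any homogeneous lift of a basis of
$\fk/[\fk,\fk]$.
\item (\cite[Theorem 5.1]{Reu}.) The lexicographically least word of a non-zero
multihomogeneous Lie polynomial is a Lyndon word. In particular it is primitive,
that is, not a proper power.
\end{itemize}

\begin{lemma}\label{lem:filter}
Let $\fk$ be a graded subalgebra of $\bigoplus_k\g_k$. Let $\tau$ be a linear form
on $\fk$ which is supported in one degree and vanishes on $[\fk,\fk]$. Let
$\ell,\xi,\eta\in\fk\cap\g^N$ satisfy $\tau(\ell)=1$ and $\tau(\xi)=\tau(\eta)=0$.
If
\[
(\alpha\ell+\xi)*((1-\alpha)\ell)\equiv\ell+\eta\qquad\text{or}\qquad
F_\alpha(\ad\ell)\xi\equiv\eta ,
\]
then $\xi=\eta=0$.
\end{lemma}

\begin{proof}
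Let $i\le N$ be the degree of $\tau$ and put $x=\pi_i\ell$. The algebra $\fk$ is
free on $x$ together with a homogeneous family in $\ker\tau$. Let $\fk^{(m)}$ be
spanned by the brackets of these generators in which at least $m$ entries differ
from $x$. Then $\fk^{(1)}=\ker\tau$, $[\fk^{(m)},\fk^{(m')}]\subset\fk^{(m+m')}$
and $\bigcap_m\fk^{(m)}=0$.

If $(\xi,\eta)\ne0$, let $m\ge1$ be maximal such that $\xi,\eta\in\fk^{(m)}$, and
put $V=\fk^{(m)}/\fk^{(m+1)}$. Since $\ell-x\in\fk^{(1)}$, the map $\ad\ell$ acts
on $V$ as $Z=\ad x$. This map is injective, because only the multiples of a free
generator commute with it. By \eqref{eq:lin} and $2m\ge m+1$, either hypothesis
gives $F_\alpha(Z)\xi\equiv\eta$ in $V$. Lemma \ref{lem:pade} yields
$\xi,\eta\in\fk^{(m+1)}$, a contradiction.
\end{proof}

We call $a,b,c\in\g^N$ the sides of a \emph{flat triangle} if $a*b\equiv c$. The
vertices are the points $1,e^a,e^c$ of $G^M$. Relabelling the vertices permutes
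the sides up to sign and preserves flatness. If $\tau$ is a linear form with
$\tau(c)=\tau(a)+\tau(b)$ which does not vanish on all three sides, then after
relabelling and rescaling $\tau$ we can assume
\begin{equation}\label{eq:normal}
\tau(a)=\alpha,\qquad\tau(b)=1-\alpha,\qquad\tau(c)=1,\qquad\alpha\in[0,1).
\end{equation}

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item[(a)] The sides of a flat triangle are multiples of one element.
\item[(b)] If $\ell,\xi,\eta\in\g^N$, $\ell\ne0$ and
$F_\alpha(\ad\ell)\xi\equiv\eta$, then $\xi=\eta\in\R\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that not all sides vanish. Let $i$ be the least degree occurring
in them, and put $\fk=\bigoplus_{k\ge i}\g_k$. Choose a form $\tau$ supported in
degree $i$ which does not vanish on all the sides, and arrange \eqref{eq:normal}.
Lemma \ref{lem:filter} applies with $\ell=b/(1-\alpha)$, $\xi=a-\alpha\ell$ and
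$\eta=c-\ell$.

(b) Order the alphabet, and order infinite words lexicographically. For a
non-empty word $v$ put $v^\infty=vvv\cdots$. For any infinite word $\sigma$,
iterating the order-preserving map $\sigma\mapsto v\sigma$ shows that
\begin{equation}\label{eq:words}
v\sigma\text{ is }<,\ =,\ >\sigma\quad\text{according as}\quad
v^\infty\text{ is }<,\ =,\ >\sigma .
\end{equation}
Among the words of $\ell\in T(A)$ choose $u$ with $u^\infty$ least. Any word $v$
of $\ell$ with $v^\infty=u^\infty$ is the least word of its multihomogeneous
component, and so is primitive. Hence $u$ is primitive, and $v^\infty>u^\infty$
for all other words $v$ of $\ell$.

Put $\key(w)=wu^\infty$ for every word $w$. We may assume $(\xi,\eta)\ne0$. Let
$\sigma$ be the least key of a word occurring in $\xi$ or $\eta$. Let $T_\ge$ and
$T_>$ be the spans of the words with key $\ge\sigma$ and $>\sigma$.

Suppose first that $\sigma<u^\infty$. Let $w$ be a word of $T_\ge$ and $v$ a word
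of $\ell$. By \eqref{eq:words},
\[
\key(vw)\ge v\sigma>\sigma,\qquad\key(wv)\ge\key(w),
\]
and the last inequality is an equality only for $v=u$. So $\ad\ell$ preserves
$T_\ge$ and $T_>$. On $V=T_\ge/T_>$ it acts as a non-zero multiple of right
multiplication by $u$, which is injective and homogeneous. By Lemma
\ref{lem:pade}, $\xi$ and $\eta$ lie in $T_>$. This contradicts the choice of
$\sigma$.

So $\ell$, $\xi$ and $\eta$ lie in the span $S$ of the words with key
$\ge u^\infty$. For words $w,w'$ of $S$ we have
$\key(ww')\ge\key(w)\ge u^\infty$. Hence $S$ is a subalgebra of $T(A)$. Moreover
$u$ is not a product $ww'$ of two non-empty words of $S$. Otherwise
$\key(w)=u^\infty$, so $w^\infty=u^\infty$ with $w$ shorter than the primitive
word $u$.

Let $\fk$ be the Lie algebra of Lie polynomials in $S$. Let $\tau$ be the
coefficient of $u$, normalized by $\tau(\ell)=1$. We have just seen that $\tau$
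vanishes on $[\fk,\fk]$, and so $\tau(\eta)=\tau(\xi)$. Since
$F_\alpha(\ad\ell)\ell=\ell$, Lemma \ref{lem:filter} applies to
$\xi-\tau(\xi)\ell$ and $\eta-\tau(\xi)\ell$. Both therefore vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BCH}]
Let $\Phi=(c_l)_{N<l\le M}$, and let $\mathcal R\subset\g^N\times\g^N$ be the set
of linearly dependent pairs. All the $c_k$ with $k>N$ vanish on $\mathcal R$, and
$\Phi^{-1}(0)=\mathcal R$ by Lemma \ref{lem:rigid}(a). Away from the origin,
$\mathcal R$ is a smooth manifold. Its tangent space at $(\lambda\ell,\mu\ell)$
consists of the pairs $(\lambda\zeta+\lambda'\ell,\ \mu\zeta+\mu'\ell)$ with
$\zeta\in\g^N$ and $\lambda',\mu'\in\R$.

We claim that this tangent space is the kernel of $d\Phi$. A vector in the kernel
defines a triangle with sides $a+\eps a'$, $b+\eps b'$, $c+\eps c'$ in
$\g^N\otimes\R[\eps]/(\eps^2)$ which is flat. As in \eqref{eq:normal}, we relabel
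the vertices and rescale $\ell$ so that $a=\alpha\ell$, $b=(1-\alpha)\ell$ and
$c=\ell$ with $\alpha\in[0,1)$. With $\ell_\eps=\ell+\eps b'/(1-\alpha)$, the sides
take the form
\[
\alpha\ell_\eps+\eps\xi,\qquad(1-\alpha)\ell_\eps,\qquad\ell_\eps+\eps\eta .
\]
By \eqref{eq:lin}, $F_\alpha(\ad\ell)\xi\equiv\eta$. Lemma \ref{lem:rigid}(b) gives
$\xi,\eta\in\R\ell$, so all three sides are multiples of $\ell_\eps$ over
$\R[\eps]/(\eps^2)$. This property does not depend on the labelling, and it proves
the claim.

Consequently $|c_k|\lesssim\operatorname{dist}(\cdot,\mathcal R)\lesssim|\Phi|$
near every non-zero point of $\mathcal R$. Near any point outside $\mathcal R$ the
bound $|c_k|\lesssim|\Phi|$ is trivial. By compactness it holds on
$\{\|a,b\|=1\}$, and \eqref{eq:BCH} follows by dilation.
\end{proof}

\subsection{Existence and uniqueness}\label{sec:proof}

Let $k>N$ be finite, and let $\X$ be a minimal $(k-1)$-extension of $\Y$. Write
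$x_{s,t}=\log\X_{s,t}=y_{s,t}+r_{s,t}\in\g^{k-1}$, so that $r$ is negligible. Put
\[
\kappa_{s,u,t}=\pi_k(x_{s,u}*x_{u,t}),\qquad\Xi_{s,t}=\kappa_{0,s,t}.
\]
In $G^k$ we have $e^{x_{s,u}}e^{x_{u,t}}=e^{x_{s,t}}e^{\kappa_{s,u,t}}$, and the
last factor is central. By associativity, for every partition
$P=\{t_0<\dots<t_n\}$ of $[0,1]$,
\begin{equation}\label{eq:cocycle}
\kappa_{s,u,t}=\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t},\qquad
\prod_{i<n}e^{x_{t_i,t_{i+1}}}=\exp\big(x_{0,1}+S(P)\big),
\end{equation}
where $S(P)=\sum_{[s,t]\in P}\Xi_{s,t}$. For a $\g_k$-valued $\zeta$, the map
$\exp(x+\zeta)$ is multiplicative in $G^k$ if and only if $\zeta+\Xi$ is additive.
If $\zeta$ is negligible, this map is bounded on short intervals, and hence
everywhere by multiplicativity. So the minimal $k$-extensions of $\Y$ above $\X$
correspond to the additive functions $I$ for which $\zeta=I-\Xi$ is negligible.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
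We use induction on $k$. The case $k=N$ is trivial, and the case $k=\infty$ follows
from the finite ones. Both conditions at level $k$ imply the same conditions at
level $k-1$, so we may assume that $\X$ as above exists and is unique. An additive
negligible function is zero, which gives uniqueness at level $k$.

If $I$ exists, then $S(P)\to I_{0,1}$. For the converse we recall the
Saks--Henstock argument. Suppose that the sums $S(P)$ with $|P|\le\delta$ differ by
at most $\eps$, where $\eps\to0$ as $\delta\to0$. Two fine partitions of $[s,t]$ can
be completed by the same points outside $[s,t]$. Hence the sums over $[s,t]$
converge, and their limit $I_{s,t}$ is additive. Given $|P|\le\delta$, refine
indefinitely the intervals of any subfamily $P'\subset P$ and keep the others. This
gives $|\sum_{[s,t]\in P'}(I-\Xi)_{s,t}|\le\eps$. Choosing $P'$ according to the
sign of each coordinate shows that $I-\Xi$ is negligible.

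It remains to compare $S(P)$ with $\Y^P$. In $G^k$ write
$e^{y_{t_i,t_{i+1}}}=e^{h_i}e^{x_{t_i,t_{i+1}}}$, so that
$|h_i|\lesssim|r_{t_i,t_{i+1}}|$. With $\Pi_i=\prod_{j<i}e^{x_{t_j,t_{j+1}}}$ we
have
\[
\Y^P=\Big(\prod_{i<n}\exp(\Ad(\Pi_i)h_i)\Big)\,\Pi_n .
\]
The operator $\Ad(\Pi_i)$ depends only on the image $\X_{0,t_i}$ of $\Pi_i$ in
$G^{k-1}$, and so it is uniformly bounded. As $\sum_i|h_i|\to0$, the first factor
tends to $1$. By \eqref{eq:cocycle}, $\Y^P$ converges in $G^k$ exactly when $S(P)$
converges. Since $\Xi_{0,1}=0$, the limit is then $\exp(x_{0,1}+\zeta_{0,1})$.

Minimality passes to subintervals, which gives the formula on $[s,t]$. Finally, a
negligible function tends to zero uniformly as $t-s\to0$. This gives continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $k>M$, and suppose that the minimal $(k-1)$-extension $\X$ exists. We must show
that $S(P)$ converges. For $s<u<t$ put
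\[
d=\diam\{x_{0,s},x_{0,u},x_{0,t}\},\qquad
\rho=|r_{s,u}|+|r_{u,t}|+|r_{s,t}| .
\]
Since $\X$ is bounded, $|x_{s,u}|+|x_{u,t}|\lesssim d\lesssim1$. The difference
$\kappa_{s,u,t}-c_k(y_{s,u},y_{u,t})$ is a polynomial in $x_{s,u}$ and $x_{u,t}$.
Each of its monomials has at least two factors, one of which is a coordinate of
$r_{s,u}$ or $r_{u,t}$. Hence
\begin{equation}\label{eq:kappa}
|\kappa_{s,u,t}-c_k(y_{s,u},y_{u,t})|\lesssim d\,(|r_{s,u}|+|r_{u,t}|).
\end{equation}
For $N<l\le M$, multiplicativity of $\X$ gives
$\pi_lr_{s,t}=\pi_l(x_{s,u}*x_{u,t})$. This differs from $c_l(y_{s,u},y_{u,t})$ by
$O(|r_{s,u}|+|r_{u,t}|)$, so $|c_l(y_{s,u},y_{u,t})|\lesssim\rho$. Also
$\|y_{s,u},y_{u,t}\|\lesssim d^{1/N}$. Proposition \ref{prop:BCH} and
\eqref{eq:kappa} now give
\[
|\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}|\lesssim d^{1/N}\rho\le2\,d^{1/N}w(s,t),
\]
where $w(s,t)$ is the supremum of $\sum|r|$ over the partitions of $[s,t]$. The
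function $w$ is superadditive. Since $r$ is negligible, $w$ is finite on short
intervals and is negligible too.

Let $P'$ refine a fine partition $P$. On each interval of $P$ apply Lemma
\ref{lem:sewing} to the bounded path $t\mapsto x_{0,t}\in\g^{k-1}$, with
$\beta=1/N$. We obtain
\[
|S(P')-S(P)|\lesssim\sum_{[s,t]\in P}w(s,t),
\]
with a constant independent of $P$ and $P'$. The right side tends to zero with
$|P|$. Comparing two partitions through their common refinement, we see that $S(P)$
converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
If the extension exists, then
$\kappa_{s,u,t}=\zeta_{s,t}-\zeta_{s,u}-\zeta_{u,t}=O(\omega(s,t)^\theta)$ at each
level. So \eqref{eq:explicit} follows from \eqref{eq:kappa}, which is valid for all
$k>N$. Conversely, \eqref{eq:explicit} and Proposition \ref{prop:BCH} give the same
bound on $c_k$ for all $k>N$. If $r=O(\omega^\theta)$ up to level $k-1$, then
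$\kappa=O(\omega^\theta)$ by \eqref{eq:kappa}. The classical sewing lemma
\cite{Lyons,FdLP,Gub04} provides an additive $I$ with $I-\Xi=O(\omega^\theta)$, and
we conclude by induction.
\end{proof}

\subsection{Optimality of the level}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Put $\delta_m=2^{-m}$ and $J_m=[1-2\delta_m,1-\delta_m]$ for $m\ge1$. For $N=1$,
take a planar path which on $J_m$ runs once anticlockwise around a circle of radius
$m^{-1/2}$ through the origin. It is continuous at time $1$, and the areas of the
inscribed polygons are unbounded along arbitrarily fine partitions.

Let $N\ge2$, so that $M=3N-2$. Choose linearly independent $\ell\in\g_{N-1}$ and
$v\in\g_1$, and write $Z=\ad\ell$. These two elements generate a free Lie algebra,
so $Z^3v\ne0$. For $\eps\in[0,1]$ let $\gamma_\eps\colon[0,1]\to G$ solve
\[
\gamma_\eps'(\lambda)=\gamma_\eps(\lambda)\,(\ell+\eps\lambda v),\qquad
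\gamma_\eps(0)=1 .
\]
In each degree, $\log(\gamma_\eps(\lambda)^{-1}\gamma_\eps(\lambda+\Delta))$ is a
polynomial in $\eps,\lambda,\Delta$. The term of order $\eps^0$ is $\Delta\ell$, and
the terms of order at least $\eps^2$ are divisible by $\Delta^2$. By variation of
constants, the coefficient of $\eps$ is
\[
\frac{\Delta Z}{e^{\Delta Z}-1}\int_0^\Delta e^{\mu Z}(\lambda+\mu)\,d\mu\ v
=\Delta\Big(\lambda+\frac\Delta2\Big)v+\frac{\Delta^3}{12}Zv
-\frac{\Delta^5}{720}Z^3v+\cdots .
\]
The point is that $Z^2v$ is absent. The elements $Zv$ and $Z^3v$ have degrees $N$
and $M$, and the omitted terms have higher degree. Therefore
\begin{equation}\label{eq:arc}
\pi_k\log\big(\gamma_\eps(\lambda)^{-1}\gamma_\eps(\lambda+\Delta)\big)=
\begin{cases}
O(\eps^2\Delta^2),&N<k<M,\\[2pt]
-\frac1{720}\,\eps\Delta^5Z^3v+O(\eps^2\Delta^2),&k=M .
\end{cases}
\end{equation}

Let $\eps_m=\delta_m^6$ and $n_m=\delta_m^{-11}$. On $J_m$ put
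$\X_t=\gamma_{\eps_m}(\lambda_t)$, where $\lambda_t$ makes $n_m$ round trips from
$0$ to $\delta_m$ and back at constant speed. With $\X_1=1$, this is a continuous
path in $G$. Let $\Y$ be its projection to $G^N$.

Fix $N<k<M$ and $m_0\ge1$, and let $|P|\le\delta_{m_0}$. We bound
$\sum_{[s,t]\in P}|\pi_k\log\X_{s,t}|$ by sorting the intervals into three classes.
\begin{itemize}
\item On $[0,1-\delta_{m_0}]$ the path is piecewise smooth with velocity in $\g^N$.
The intervals contained in it contribute at most $C(m_0)|P|$.
\item By \eqref{eq:arc}, the intervals contained in $J_m$, for $m>m_0$, contribute
$O(n_m\eps_m^2)=O(\delta_m)$.
\item Every other interval starts in some $J_m$ with $m\ge m_0$ and ends beyond it.
There is at most one such interval for each $m$. At both of its endpoints $\X$ is
within $O(\eps_m)$ of the subgroup $\exp(\R\ell)$, so it contributes $O(\eps_m)$.
\end{itemize}
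The total is at most $C(m_0)|P|+O(\delta_{m_0})$. Hence $\X$ projects to a minimal
$(M-1)$-extension of $\Y$.

Suppose that $\Y$ had a minimal $M$-extension. By uniqueness, its increments on each
$J_m$ would be those of $\X$ in $G^M$. The $n_m$ runs of $\lambda_t$ from $0$ to
$\delta_m$ occupy disjoint intervals, whose length tends to zero as $m\to\infty$. By
\eqref{eq:arc} and $n_m\eps_m\delta_m^5=1$, the sum of $|\pi_M\log\X_{s,t}|$ over
these intervals tends to $|Z^3v|/720>0$. This contradicts minimality.
\end{proof}

\section{The Hopf algebra framework}\label{sec:hopf}

\subsection{Minimal extensions over a Hopf algebra}

As in \cite[Section 4]{BFPP}, let $\cH$ be a connected, graded, locally finite and
commutative Hopf algebra over $\R$. From now on $G$ is its group of characters and
$\g=\prod_k\g_k$ is its Lie algebra of infinitesimal characters. Again $G=\exp\g$,
and the definitions of Section \ref{sec:geo} apply without change.

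\begin{theorem}[Fundamental theorem over a Hopf algebra]\label{thm:hopf}
For every $\cH$ and $N$, part (i) of Theorem \ref{thm:main} holds, and part (ii)
holds for some finite $M=M(\cH,N)$. If $\bigoplus_k\g_k$ is a free Lie algebra, then
all three parts hold with $M=\max(2,3N-2)$. This is the case for quasi-geometric and
for branched rough paths.
\end{theorem}

\begin{proof}
Section \ref{sec:proof} uses freeness only through \eqref{eq:BCH}. In general,
consider the ideal generated by the coordinates of all the $c_k$, $k>N$, in the ring
of polynomial functions on $\g^N\times\g^N$. By Hilbert's basis theorem it is
generated by those with $k\le M$, for some $M>N$. Taking homogeneous components, we
get $c_k=\sum_{N<l\le M}Q_{kl}\,c_l$, where $Q_{kl}$ is a matrix of polynomials of
weighted degree $k-l$. This gives \eqref{eq:BCH}.

If the Lie algebra is free, we are in the setting of Section \ref{sec:geo}, with the
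homogeneous generators as weighted alphabet. For quasi-shuffle algebras freeness
follows from Hoffman's isomorphism \cite{Hoffman}. For the Butcher--Connes--Kreimer
algebra it is a theorem of Foissy \cite{Foissy}; see also Chapoton \cite{Chapoton}.
\end{proof}

The dependence on $\cH$ cannot be removed.

\begin{proposition}\label{prop:nobound}
For every $M\ge2$ there are a Hopf algebra $\cH$ and a level-$2$ rough model over
$\cH$ which has a minimal $M$-extension but no minimal extension.
\end{proposition}

\begin{proof}
For $l\ge0$ let $E_l\subset\R[[z]]$ be the space of series $p+qe^z$, where $p,q$ are
polynomials with $\deg p\le l/2$ and $\deg q\le(l-1)/2$. Its dimension is $l+1$.
Differentiating as in Lemma \ref{lem:pade}, we see that its non-zero elements vanish
at $0$ to order at most $l$. So there is $e_l\in E_l$ of order exactly $l$, and
$e_0,\dots,e_l$ is a basis of $E_l$. Since $ze_l\in E_{l+2}$ has order $l+1$, it
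lies in the span of $e_{l+1}$ and $e_{l+2}$. Give $e_l$ the degree $l+1$. Then
multiplication by $z$ on $V=\bigoplus_l\R e_l$ is a sum $Z_1+Z_2$ of operators of
degrees $1$ and $2$.

The elements $\xi=1+e^z$ and $\eta=2$ lie in $E_1$, so they have degree at most $2$.
They satisfy $F(z)\xi=\eta$, where $F(z)=F_{1/2}(2z)=2/(1+e^z)$. The series
\[
\frac{F(z)-1}z\,\xi=\frac{1-e^z}z=\sum_ls_le_l
\]
lies in no $E_l$, so $s_L\ne0$ for some $L\ge M$. Define $Z_1'$ by adding $e_{L+1}$
to $Z_1e_L$ and leaving the other values of $Z_1$ unchanged. Then
\[
F(Z_1'+Z_2)\,\xi=\eta+s_Le_{L+1}+(\text{terms of degree}>L+2).
\]

Let the free Lie algebra on generators $f_1,f_2$ of degrees $1,2$ act on the abelian
Lie algebra $V$ through $Z_1',Z_2$. Let $\cH$ be the graded dual of the enveloping
algebra of the semidirect product. Put $\ell=2(f_1+f_2)$, $a=\ell/2+\xi$ and
$b=\ell/2$. By \eqref{eq:lin},
\[
a*b=\ell+\eta+s_Le_{L+1}\pmod{\g^{>L+2}} .
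\]
Consider a path which takes the values $1,e^a,e^ae^b$ cyclically on consecutive
intervals accumulating at time $1$, and which equals $1$ at time $1$. In $G^{L+1}$
the logarithms of all its increments lie in $\g^2$. It is therefore a minimal
$(L+1)$-extension of its projection $\Y$ to $G^2$. In $G^{L+2}$, each full cycle seen
by $P$ contributes the central factor $\exp(s_Le_{L+1})$ to $\Y^P$. So $\Y^P$ does
not converge.
\end{proof}

\begin{remark}
This example has jumps. For continuous paths over Hopf algebras whose Lie algebra is
not free, we do not know whether the level in Theorem \ref{thm:hopf} can be bounded
in terms of $N$ alone.
\end{remark}

\subsection{Canonical sum and translation}

Following \cite{BFPP}, call a $G$-valued model \emph{good} if it is the minimal
extension of a model of some finite level. The two operations studied there extend to
non-smooth good models. Part (i) below proves the conjecture of \cite[Section
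4.3]{BFPP}, where $\W$ is a $\gamma$-H\"older rough path; continuity turns out to be
enough. For $p$-rough paths in the tensor algebra the sum goes back to \cite[Section
3.3.1]{Lyons} and is developed in \cite{GL}.

\begin{proposition}\label{prop:sum}
\begin{enumerate}
\item[(i)] Let $\X$ be a smooth and $\W$ a continuous $G$-valued model. There is a
unique $G$-valued model $\Z=\X\boxplus\W$ such that, in each degree and uniformly in
$s$,
\[
\Z_{s,t}=\X_{s,t}\W_{s,t}+o(|t-s|).
\]
If $\X$ and $\W$ are good, so is $\Z$. If $\pi_k\log\W_{s,t}=O(|t-s|^{k\gamma})$ for
all $k\le1/\gamma$, the same holds for $\Z$.
\item[(ii)] Let $T$ be a continuous Lie algebra endomorphism of $\g$ with
$T\g^N\subset\g^{N'}$, such as a translation by Lie polynomials. If $\X$ is the
minimal extension of a level-$N$ model, then $\exp(T\log\X)$ is the minimal extension
of a level-$N'$ model.
\end{enumerate}
\end{proposition}

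\begin{proof}
(i) Put $\X_t=\X_{0,t}$, $\W_t=\W_{0,t}$ and $v_t=\X_t^{-1}\dot\X_t$. The equation
$\dot U_t=U_t\,\W_tv_t\W_t^{-1}$, $U_0=1$, has continuous coefficients in $\g$. It
therefore has a solution in $G$ which is $C^1$ in each degree. The increments of
$\Z_t=U_t\W_t$ are
\[
\Z_{s,t}=(\W_s^{-1}U_s^{-1}U_t\W_s)\,\W_{s,t}
=\big(1+(t-s)v_s+o(|t-s|)\big)\W_{s,t},
\]
as required. Two solutions would differ, in the first degree where they disagree, by
an additive function which is $o(|t-s|)$. This proves uniqueness. Since
$\W_{s,t}\to1$ uniformly as $t-s\to0$, we have
$\log\Z_{s,t}=\log\W_{s,t}+(t-s)v_s+o(|t-s|)$. The remaining claims follow.

(ii) The map $\exp(T\log\X)$ is multiplicative because $T(a*b)=Ta*Tb$. By continuity
of $T$, each component of $T\log\X_{s,t}$ of degree above $N'$ is a linear function of
finitely many $\pi_j\log\X_{s,t}$ with $j>N$. It is therefore negligible.
\end{proof}

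\end{document}
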